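\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\pp{\partial}
\def\na{\nabla}
\def\ls{\lesssim}
\def\R{\mathbf R}
\def\T{\mathbf T}
\def\vv{\mathrm v}
\def\hh{\mathrm h}
\def\sX{\mathsf X}
\def\sD{\mathsf D}
\def\cE{\mathcal E}
\def\cD{\mathcal D}
\def\cU{\mathcal U}
\def\cW{\mathcal W}
\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[2D MHD with mixed partial dissipation: the threshold $1/2$]{The half-derivative threshold for the 2D MHD equations with mixed partial dissipation and magnetic diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Wu proved that the 2D MHD equations with vertical dissipation and horizontal magnetic diffusion are globally regular for data in $H^2$. We prove global well-posedness for all data in $H^s$, $s>1/2$, on the plane and on the torus, with uniqueness among all Leray--Hopf solutions. On the torus the exponent $1/2$ cannot be lowered. For every $s<1/2$ there is a static magnetic field in $C^s\cap H^s$ from which a continuum of unforced Leray--Hopf solutions emanates.
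\end{abstract}
\maketitle

\section{Introduction}

We ask how regular the initial data must be in order to determine a solution of the 2D incompressible MHD equations with mixed partial dissipation and magnetic diffusion,
\begin{equation}\label{mhd}
\begin{aligned}
&u_t+u\cdot\na u=-\na p+\nu u_{yy}+b\cdot\na b,\\
&b_t+u\cdot\na b=\eta b_{xx}+b\cdot\na u,\\
&\na\cdot u=\na\cdot b=0 .
\end{aligned}
\end{equation}
Here $u=(u_1,u_2)$ is the velocity, $b=(b_1,b_2)$ the magnetic field, $p$ the pressure, and $\nu,\eta>0$. The domain $\Omega$ is $\R^2$ or $\T^2=(\R/2\pi\mathbf Z)^2$. A \emph{Leray--Hopf solution} is a distributional solution, weakly continuous in $L^2$, such that for all $t$
\begin{equation}\label{energy}
\|(u,b)(t)\|_2^2+2\int_0^t\big(\nu\|u_y\|_2^2+\eta\|b_x\|_2^2\big)\,dt'\le\|(u_0,b_0)\|_2^2 .
\end{equation}

With full dissipation and diffusion, finite energy is enough for uniqueness \cite{SeTe}. For \eqref{mhd} on $\R^2$, Cao and Wu \cite{CW} obtained a unique global solution from data in $H^2$, and their proof contains a global $H^1$ bound. Our first result needs only slightly more than half a derivative.

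\begin{theorem}\label{main1}
Let $\Omega=\R^2$ or $\T^2$, let $s>1/2$, and let $u_0,b_0\in H^s$ be divergence-free. Then \eqref{mhd} has a global solution such that, for every $T>0$,
\begin{equation}\label{class}
(u,b)\in C([0,T];H^s),\qquad u_y,\ b_x\in L^2(0,T;H^s).
\end{equation}
It satisfies \eqref{energy} with equality and depends continuously on the data in $C([0,T];H^s)$. It is the only Leray--Hopf solution with these data.
\end{theorem}

The second result shows that the exponent is sharp on the torus. No external force is used.

\begin{theorem}\label{main2}
Let $\Omega=\T^2$ and $0<s<1/2$. There are $\beta\in C^s(\T)\cap H^s(\T)$ and $T>0$ such that the steady state $u_0=0$, $b_0=(\beta(y),0)$ is the initial value of a continuum of Leray--Hopf solutions of \eqref{mhd} on $[0,T]$ with $u\not\equiv0$. All of them satisfy \eqref{class}, and \eqref{energy} with equality.
\end{theorem}

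Exchanging $x$ and $y$ gives the same results for $\nu u_{xx}$ and $\eta b_{yy}$. We do not settle the endpoint $s=1/2$, and we do not prove Theorem \ref{main2} on $\R^2$.

Other mixed dissipations were treated by Du and Zhou \cite{DZ}. Li and Ye \cite{LY} recently proved global well-posedness in $H^1$ when both fields have the same horizontal dissipation. Related 2D results with one-directional viscosity are \cite{DP,LT,CG,DW}. The large data well-posedness theorems known to us for these systems assume a full derivative of the velocity in the undissipated direction. The exponent $1/2$, and the use of a negative Sobolev norm for uniqueness, come from the local theory of the 3D anisotropic Navier--Stokes equations \cite{CDGG,If}. The strategy of bounding $\|u_2\|_q$ by $\sqrt{q\log q}$ is due to Cao and Wu \cite{CW2}, for the Boussinesq system. The obstacle here is the Lorentz force $b_1\pp_xb_2$, which acts on $u_2$ like a singular integral of order zero. We split it into a damping and a smoother remainder. Leray--Hopf non-uniqueness for the forced Navier--Stokes equations was proved in \cite{ABC}, and non-uniqueness driven by a cascade from high to low frequencies appears in \cite{CP}. The mechanism behind Theorem \ref{main2} is a non-Lipschitz feedback of Peano type, described in Section \ref{sec3}.

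Section \ref{sec2} proves Theorem \ref{main1} and Section \ref{sec3} proves Theorem \ref{main2}. We write $z=(u,b)$, $\|\cdot\|=\|\cdot\|_2$, $\jb\xi=(1+|\xi|^2)^{1/2}$ and $L^rL^q=L^r_tL^q_{x,y}$. In a mixed norm the rightmost norm is taken first. We set
\begin{gather*}
\|f\|_\vv=\|f\|_{L^2_xL^\infty_y},\qquad \|f\|_\hh=\|f\|_{L^2_yL^\infty_x},\\
X_r=\|z\|_{H^r},\qquad D_r=X_r+\|u_y\|_{H^r}+\|b_x\|_{H^r},\qquad d=D_0 .
\end{gather*}
Constants may depend on $\nu$, $\eta$, the Sobolev indices and $\|z_0\|$. ``Smooth'' means in every $H^r$.

\section{Global well-posedness for $s>1/2$}\label{sec2}

The energy identity gives $\int_0^Td^2\ls1+T$. Incompressibility gives $\|(u_1,b_2)\|_{H^{r+1}}\ls D_r$. Put $\Sigma=b\otimes b-u\otimes u$ and
\[
F=\Delta^{-1}\big[(\pp_x^2-\pp_y^2)\Sigma_{12}+\pp_{xy}(\Sigma_{22}-\Sigma_{11})\big],\qquad f=u_2b_1-u_1b_2,\qquad P=p-\tfrac12b_2^2 .
\]
We use the following consequences of \eqref{mhd}:
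\begin{gather}
u_t-\nu u_{yy}=(-F_y,F_x),\qquad b_t-\eta b_{xx}=(-f_y,f_x),\label{heat}\\
(\pp_t+u\cdot\na-\nu\pp_y^2)u_2=-P_y+b_1\pp_xb_2,\qquad \Delta p=2\na\cdot(b_1b_x-u_2u_y),\label{u2}\\
(\pp_t+u\cdot\na-\eta\pp_x^2)b_1=b_1\pp_xu_1+b_2\pp_yu_1.\label{b1}
\end{gather}

\subsection{An elementary lemma}
H\"older's inequality and the 1D Sobolev inequalities give, as in \cite[Lemma 1]{CW},
\begin{equation}\label{tri}
\|gh\|\le\|g\|_\vv\|h\|_\hh,\qquad \|g\|_\vv^2\ls\|g\|(\|g\|+\|g_y\|),\qquad \|g\|_\hh^2\ls\|g\|(\|g\|+\|g_x\|).
\end{equation}
For $s>1/2$ they also give
\begin{equation}\label{emb}
\|g\|_\vv+\|g\|_\hh\ls\|g\|_{H^s},\qquad \|u\|_\infty^2\ls X_sD_s .
\end{equation}

\begin{lemma}\label{symb}
Let $\xi+\zeta+\vartheta=0$, $g_i=|\xi_i|+|\zeta_i|+|\vartheta_i|$, and let $A\in\mathbf C^2$ satisfy $A\cdot\vartheta=0$. Let $w$ be even with $|w|+\jb\xi|\na w|\ls\jb\xi^r$. Then, for $i=1,2$ and $s>1/2$,
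\begin{align}
|A\cdot\zeta|\,|w(\xi)-w(\zeta)|&\ls|A|\,g_i\max\{\jb\xi^r,\jb\zeta^r\},\label{sa}\\
\jb\xi^{-2s}|A\cdot\zeta|&\ls|A|(1+g_i)\max\{\jb\xi^{-2s},\jb\vartheta^{-2s}\}.\label{sb}
\end{align}
\end{lemma}

\begin{proof}
Let $L=\max\{|\xi|,|\zeta|,|\vartheta|\}$. Since $|\zeta_1\vartheta_2-\zeta_2\vartheta_1|\le Lg_i$, we have $|A\cdot\zeta|\le|A|L\min\{1,g_i/|\vartheta|\}$. This settles the case $|\vartheta|\ge L/4$. Otherwise $|\xi|\sim|\zeta|\sim L$. Then \eqref{sa} follows from $|w(\xi)-w(\zeta)|\ls|\vartheta|\jb L^{r-1}$, and \eqref{sb} follows from $\jb L^{1-2s}\le\jb\vartheta^{1-2s}$.
\end{proof}

Every trilinear term below has either three velocity factors, or one velocity factor and two magnetic ones. We take $i=2$ in the first case and $i=1$ in the second. Since the frequencies sum to zero, $g_i$ then costs one \emph{dissipated derivative}: $\pp_y$ on a velocity factor or $\pp_x$ on a magnetic one. We replace the Fourier transforms by their moduli, which preserves $L^2$-based norms, and apply \eqref{tri}. The \emph{natural norm} of a factor is $\|\cdot\|_\vv$ for a velocity and $\|\cdot\|_\hh$ for a magnetic field.

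\subsection{An inequality for $\|z\|_{H^s}$}
Let $\Delta_k=\varphi_k(D)$, $k\ge-1$, be the Littlewood--Paley blocks. For $s>0$ we normalize $X_s^2=\sum4^{ks}\|\Delta_kz\|^2$.

\begin{proposition}\label{hs}
For every $s>0$, smooth solutions satisfy
\begin{equation}\label{hsi}
\frac d{dt}X_s^2+cD_s^2\le C\big(1+d^2+\|u\|_\infty^2\big)X_s^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $w=\sum4^{ks}\varphi_k^2$ and test \eqref{mhd} with $w(D)z$. The terms containing $b$ add up to
\[
\big([w(D),b\cdot\na]b,u\big)-\tfrac12\big([w(D),u\cdot\na]b,b\big).
\]
By \eqref{sa}, their symbols are bounded by $g_1$ times the weights $\jb\cdot^s$ of the two largest frequencies. Put the differentiated factor in $L^2$ and the other two in their natural norms. The result is $C(dX_sD_s+d^{1/2}X_s^{1/2}D_s^{3/2})$.

The remaining term is $\sum_k4^{ks}\sum_{i,j}\int\Delta_k(u_iu_j)\,\pp_i\Delta_ku_j$. We claim that it is $O(\|u\|_\infty X_sD_s)$. For $(i,j)\ne(1,2)$ this follows from $\|u\otimes u\|_{H^s}\ls\|u\|_\infty X_s$.

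For $(i,j)=(1,2)$, write $v_k=\Delta_ku_2$ and $u^<=\sum_{l\le k-5}\Delta_lu$. The part $u_1-u_1^<$ contributes at most $C\|u_1\|_{H^{s+1}}\|u\|_\infty X_s$. Next,
\[
\int u_1^<v_k\pp_xv_k=-\int u_2^<v_k\pp_yv_k .
\]
Finally, let $K_k$ be the kernel of $\Delta_k$ and $\tilde v_k=\sum_{|l-k|\le4}v_l$. Then
\[
[\Delta_k,u_1^<]u_2=\int K_k(h)\,\pp_y\Big[\int_0^1(h_1u_2^<-h_2u_1^<)(\cdot-\theta h)\,d\theta\Big]\tilde v_k(\cdot-h)\,dh .
\]
Pair this with $\pp_xv_k$ and integrate by parts in $y$. As $\int|h||K_k|\ls2^{-k}$, the result is $O(\|u\|_\infty\|\tilde v_k\|\,\|\pp_y\tilde v_k\|)$. Summing in $k$ proves the claim, and Young's inequality gives \eqref{hsi}.
\end{proof}

\subsection{\emph{A priori} bounds for $\|z\|_{18}$ and the pressure}
In this subsection and the next, $1/2<s<1$ and $z$ is a smooth solution on $I=[t_0,t_1]$ with
\begin{equation}\label{small}
|I|\le1,\qquad \|d\|_{L^2(I)}\le\varepsilon,\qquad D_s(t_0)\le A .
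\end{equation}
The number $\varepsilon>0$ depends only on $\nu,\eta,\|z_0\|$. ``Bounded'' means bounded on $I$ by a constant $C(A)$.

We use maximal regularity: the operator
\[
\mathcal Mg=\eta\,\pp_x^2\int_{t_0}^te^{\eta(t-t')\pp_x^2}g\,dt'
\]
and its analogue in $y$ are bounded on all mixed Lebesgue spaces with exponents in $(1,\infty)$. Indeed, their symbols are Marcinkiewicz multipliers \cite{Liz}, and periodic variables are covered by transference. The free evolutions of $\pp_yu_1(t_0),\pp_xb_2(t_0)\in H^s$ are $O(A(t-t_0)^{-1/4})$ in $L^m$ for $2\le m<\infty$. The second is also $O(A)$ in $L^m_xL^2_y$ for $2\le m\le\infty$.

\begin{proposition}\label{l18}
If $\varepsilon$ is small, then $z$ is bounded in $L^\infty L^{18}$, $\pp_yu_1$ and $\pp_xb_2$ are bounded in $L^2L^4$, and $u_2\pp_yu_2$ and $b_1\pp_xb_1$ are bounded in $L^2L^2$.
\end{proposition}

\begin{proof}
Let $q=18$ and
\[
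\cY^q=\sup_I\|z\|_q^q+\sum_i\int_I\big(\|\pp_y(u_i^9)\|^2+\|\pp_x(b_i^9)\|^2\big).
\]
Implicit constants in this proof do not depend on $A$. By \eqref{tri},
\[
\|u\|_{L^{2q}_tL^q_xL^\infty_y}+\|b\|_{L^{2q}_tL^q_yL^\infty_x}\ls\cY,\qquad
\|(u,b_2)\|_{L^4_t\vv}+\|b\|_{L^4_t\hh}\ls\varepsilon^{1/2}.
\]
Write $\pp_x^2-\pp_y^2$ as $\Delta-2\pp_y^2$ on $u_1u_2$ and as $2\pp_x^2-\Delta$ on $b_1b_2$. Up to an irrelevant constant on $\T^2$, this gives $F=\Pi-u_1u_2-b_1b_2$. Both $\Pi$ and $p$ are sums of terms $\Delta^{-1}\pp(u_i\pp_yu_j)$ and $\Delta^{-1}\pp(b_i\pp_xb_j)$. Sobolev's inequality yields
\begin{equation}\label{Pi}
\|\Pi\|_q+\|p\|_q\ls\|z\|_q\,d,\qquad \|\Pi\|_{\dot H^{1/2}}\ls\|z\|_4\,d .
\end{equation}
The Gagliardo--Nirenberg inequality gives $\|u_1\|_{L^\infty_xL^q_y}+\|b_2\|_{L^\infty_yL^q_x}\ls d^{1-1/q}$. So $u_1u_2$ and $b_2b$ are $O(\varepsilon^{1/2}\cY)$ in $L^2L^q$. Also $\|f\|_{L^q_xL^2_y}\le\|u\|_{L^q_xL^\infty_y}\|b\|_\hh$. With $1/r=1/4+1/(2q)$, maximal regularity in \eqref{heat} now gives
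\[
\|(F,P)\|_{L^2L^q}\ls\varepsilon^{1/2}\cY,\qquad
\|\pp_yu_1\|_{L^2L^q}+\|\pp_xb_2\|_{L^r_tL^q_xL^2_y}\ls A+\cY .
\]
Test the equations of $u_1,b_2$ in \eqref{heat}, and \eqref{u2}, \eqref{b1}, with the $(q-1)$-th power of the unknown. Integrate by parts in $F_y$, $P_y$, $f_x$ and $b_1^q\pp_xu_1$, and use $|f|\le|u||b|$. After absorbing part of the dissipation, the right sides are bounded by multiples of
\begin{gather*}
\|(F,P)\|_q^2\|u\|_q^{q-2},\qquad \|u\|_\vv^2\|b\|^q_{L^q_yL^\infty_x},\\
\|b_1\|_\hh\|\pp_xb_2\|_{L^q_xL^2_y}\|u_2\|_{L^q_xL^\infty_y}^{q-1},\qquad
\|\pp_yu_1\|_q\|b_1\|_q^{8}\|b_2\|_\vv\|b_1^9\|_\hh .
\end{gather*}
H\"older's inequality in time gives $\cY^q\ls A^q+\varepsilon^{1/2}(A+\cY)^q$. Hence $\cY\ls A$ for small $\varepsilon$.

It follows that $F,P,f$ are bounded in $L^\infty L^m$ for $2\le m\le9$. Maximal regularity gives the $L^2L^4$ bounds. The last assertion follows from $a^2\le1+a^{16}$.
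\end{proof}

\begin{proposition}\label{half}
Let $J=|D_y|^{1/2}$. Then $Jb_1$ is bounded in $L^\infty L^2$, and $P$ is bounded in $L^2H^1$.
\end{proposition}

\begin{proof}
Let $\sX=\|J(u_1,b_1)\|$ and $\sD=\sX+\|J\pp_yu_1\|+\|J\pp_xb_1\|$. Test \eqref{b1} with $|D_y|b_1$. Let $\vartheta$ be the frequency of $u$ and $\xi$ that of the test function. Since $|\vartheta_2\hat u_2|=|\vartheta_1\hat u_1|$, the symmetrized transport term satisfies
\[
|\hat u(\vartheta)\cdot\zeta|\,\big||\xi_2|-|\zeta_2|\big|\le g_1g_2|\hat u_1(\vartheta)| .
\]
So it is bounded by the form with symbol $g_1g_2$ acting on $(u_1,b_1,b_1)$. The same holds for $b_1\pp_xu_1$. It also holds for the part $|\vartheta_2|\le|\zeta_2|$ of $b_2\pp_yu_1$, because $|\zeta_2\hat b_2|=|\zeta_1\hat b_1|$. Distribute $g_2$ on the two largest vertical frequencies. As in Proposition \ref{hs}, this form is $O(d\sX\sD+d^{1/2}\sX^{1/2}\sD^{3/2})$. In the rest of $b_2\pp_yu_1$ we have $|\xi_2|\le2|\vartheta_2|$. That part is $O(\|J\pp_yu_1\|\,\|b_2\|_\vv\|Jb_1\|_\hh)$ and obeys the same bound.

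Testing the equation of $u_1$ in \eqref{heat} with $|D_y|u_1$ gives a right side at most $\|JF\|\sD$. We use \eqref{Pi} and the 1D Leibniz rule \cite{GO}
\[
\|J(gh)\|_2\ls\|Jg\|_{p_1}\|h\|_{q_1}+\|g\|_{p_2}\|Jh\|_{q_2},\qquad \tfrac1{p_i}+\tfrac1{q_i}=\tfrac12 .
\]
Together with $\|Jg\|_{8/3}^2\ls\|g\|_4\|g_y\|$, they give
\[
\|JF\|\ls\|z\|_4d+\|z\|_8\|J(u,b_2)\|_{8/3}+\|b_2\|_\vv\|Jb_1\|_\hh\le C(A)(1+d)+C(d\sX\sD)^{1/2}.
\]
Gronwall's inequality now bounds $\sup\sX$ and $\int\sD^2$.

By \eqref{u2} and Proposition \ref{l18}, $\na p$ and $b_2\pp_xb_2$ are bounded in $L^2L^2$. The same is true of $b_2\pp_yb_2=-b_2\pp_xb_1$, for two reasons. First, $\pp_xb_1$ is bounded in $L^2_tL^2_xL^4_y$, since $H^{1/2}_y\subset L^4_y$. Second, $b_2$ is bounded in $L^\infty_tL^\infty_xL^4_y$, by Duhamel's formula and $\|\pp_xe^{\eta t\pp_x^2}f\|_{L^4_yL^\infty_x}\ls t^{-5/8}\|f\|_4$.
\end{proof}

\subsection{\emph{A priori} bounds for $\|u_2\|_q$}
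Set $E=\eta\pp_xb_2+u_2b_1$, so that
\begin{equation}\label{ohm}
\eta\,b_1\pp_xb_2=-b_1^2u_2+b_1E .
\end{equation}

\begin{lemma}\label{lemE}
We have $E=E_0+E_1$, with $E_0$ bounded in $L^\infty_tL^\infty_xL^2_y$ and $E_1$ bounded in $L^4_tL^\infty_xL^3_y$.
\end{lemma}

\begin{proof}
Take $E_0=\eta e^{\eta(t-t_0)\pp_x^2}\pp_xb_2(t_0)$. By \eqref{heat},
\[
E_1=(1+\mathcal M)(u_2b_1)-\mathcal M(u_1b_2),
\]
which is bounded in $L^4L^3$. Let $\Delta^x_K$ localize smoothly to $|\xi_1|\sim K$, with $K$ large and dyadic. Bernstein's inequality in $x$ costs $K^{1/3}$. It therefore suffices to prove $\|\Delta_K^xE_1\|_{L^4L^3}\ls K^{-3/8}$.

Let $\mu=K^{3/4}$, and let $S^x_\mu,S^y_\mu$ be smooth cutoffs to frequencies below $\mu$. Put
\[
\tilde u_1=S^x_\mu u_1,\qquad \tilde b_2=S^x_\mu b_2,\qquad \tilde b_1=S^x_\mu S^y_{\mu^2}b_1,\qquad \tilde u_2=S^y_\mu S^x_{16K}u_2 .
\]
The differences $u_1-\tilde u_1$, $b_i-\tilde b_i$ and $S^x_{16K}u_2-\tilde u_2$ are $O(\mu^{-1})$ in $L^2L^2$. For $b_1$ this uses Proposition \ref{half}. They are also bounded in $L^\infty L^{18}$. Hence their products with functions bounded in $L^\infty L^{18}$ are $O(K^{-3/8})$ in $L^4L^3$. Moreover,
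\[
\Delta_K^x(\tilde u_1\tilde b_2)=0,\qquad \Delta_K^x(u_2\tilde b_1)=\Delta_K^x(\tilde b_1S^x_{16K}u_2).
\]
So only $g=\tilde u_2\tilde b_1$ remains. By \eqref{heat}, $\pp_t\tilde u_2$ and $\pp_t\tilde b_1$ are $O(\mu^2)$ in $L^\infty L^6$, and thus $\|g_t\|_{L^\infty L^3}\ls K^{3/2}$. Integration by parts in time gives
\[
(1+\mathcal M)g=e^{\eta(t-t_0)\pp_x^2}g(t_0)+\int_{t_0}^te^{\eta(t-t')\pp_x^2}g_t\,dt' .
\]
After applying $\Delta_K^x$, both terms are $O(K^{-1/2})$ in $L^4L^3$.
\end{proof}

\begin{proposition}\label{qlog}
For all $q\ge4$, $\sup_I\|u_2\|_q\le C(A)\sqrt{q\log q}$.
\end{proposition}

\begin{proof}
Let $g=|u_2|^{q/2}$ and $\Lambda^2=q\log q$. Test \eqref{u2} with $q|u_2|^{q-2}u_2$ and use the damping in \eqref{ohm} to absorb $b_1$. Since $|u_2|^{q-2}\le\Lambda^{-2}g^2+\Lambda^{q-2}$, we get
\[
\frac d{dt}\|g\|^2+\nu\|g_y\|^2\le C\int(q^2P^2+qE^2)|u_2|^{q-2}\le\int Vg^2+\Lambda^q\int V,
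\]
where $V=C(qP^2/\log q+E^2)$.

Split $P=P^<+P^>$ at the frequency $q^5$. Then $\|P^<\|^2_{L^2L^\infty}\ls\log q$. On the dyadic block $|\xi|\sim K$,
\[
\|P_K\|_{L^\infty_xL^3_y}\ls K^{1/3}\|P_K\|^{4/7}\|P\|_9^{3/7}\ls K^{-5/21}\|P\|_{H^1}^{4/7}.
\]
Hence $\|P^>\|_{L^3_tL^\infty_xL^3_y}\ls1/q$. For $m=2,3$ and $\delta>0$, the 1D Gagliardo--Nirenberg inequality gives
\[
\int h^2g^2\le\delta\|g_y\|^2+C_\delta\big(1+\|h\|_{L^\infty_xL^m_y}^{2m/(m-1)}\big)\|g\|^2 .
\]
Apply this to $h=E_0$, $E_1$ and $\sqrt qP^>$. The resulting Gronwall exponent is $O(q)$, and $\int_I\int V\ls q$. Thus $\|g\|^2\le C(A)^q\Lambda^q$.
\end{proof}

\subsection{The global bound and stability}

\begin{proposition}\label{global}
Let $1/2<s<1$. Smooth solutions on $[0,T]$ satisfy
\[
\sup X_s+\|D_s\|_{L^2(0,T)}\le C(T,\|z_0\|_{H^s}).
\]
\end{proposition}

\begin{proof}
Assume first \eqref{small}, and put $\ell(a)=\log(e^e+a)\log\log(e^e+a)$. Split $u$ at a frequency $2^k$. The high part is $O(2^{-k(s-1/2)}D_s)$ in $L^\infty$. The low parts of $u_1$ and $u_2$ are $O(\sqrt k\,d)$ and $O(2^{2k/q}\|u_2\|_q)$. Taking $q=k\sim\log(e^e+D_s)$ gives
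\[
\|u\|_\infty^2\le C(A)(1+d^2)\ell(D_s).
\]
We have $d\ls X_s^sD_s^{1-s}$. So when $D_s$ exceeds a large power of $e+X_s$, the right side of \eqref{hsi} is at most $\frac c2D_s^2+C(A)$. Otherwise $\ell(D_s)\ls\ell(X_s)$. In all cases
\[
\frac d{dt}X_s^2+\frac c2D_s^2\le C(A)(1+d^2)(1+X_s^2)\ell(X_s).
\]
Since $\int^\infty da/(a\ell(a))=\infty$, this bounds $\sup_IX_s$ and $\int_ID_s^2$.

Now suppose $X_s(t')\le A'$ at some time $t'$. By \eqref{hsi} and \eqref{emb}, $X_s$ and $\int D_s^2$ are bounded in terms of $A'$ on an interval $[t',t'+\tau(A')]$. If this interval does not reach $T$, it contains a time $t_0$ with $D_s(t_0)\le A(A')$. Apply the first part on the longest interval starting at $t_0$ allowed by \eqref{small}, and repeat. We reach $T$ in at most $C(1+T)\varepsilon^{-2}$ steps.
\end{proof}

\begin{proposition}\label{stab}
Let $1/2<s<1$ and $N\ge1$. Let $z$ be a smooth solution on $[0,T]$ with
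\[
\sup X_s+\|D_s\|_{L^2_t}\le A,\qquad \sup X_1+\|D_1\|_{L^2_t}\le AN^{1-s}.
\]
Let $\tilde z$ be a Leray--Hopf solution, $Z=(W,B)=\tilde z-z$, and $\cE=\|Z\|^2+N^{2s}\|Z\|^2_{H^{-s}}$. There are $\delta,C>0$, depending on $A,T$ but not on $N$, such that $\cE(0)\le\delta N^{-2s}$ implies $\sup\cE\le C\cE(0)$.
\end{proposition}

\begin{proof}
Write $\sX=X_{-s}(Z)$, $\sD=D_{-s}(Z)$ and $\cD=D_0(Z)^2+N^{2s}\sD^2$.

\emph{The $L^2$ norm.} Inequality \eqref{energy} gives the usual relative energy inequality, with production
\[
\int B\cdot\na u\cdot B-W\cdot\na u\cdot W+B\cdot\na b\cdot W-W\cdot\na b\cdot B .
\]
Interpolation between $H^1$ and $H^{1-s}$ gives $\|(W_1,B_2)\|_{H^s}\ls N^{s-1}\cD^{1/2}$. By \eqref{tri} and \eqref{emb}, the terms containing $W_1$ or $B_2$ are therefore $O(A\cE^{1/4}\cD^{3/4})$. The terms $B_1^2\pp_xu_1$, $W_2^2\pp_yu_2$ and $B_1W_2\pp_xb_2$ are $O(D_s\cE^{3/4}\cD^{1/4})$.

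Only $W_2B_1\pp_yb_1$ is left. Write $W_2=\jb D^{-2}W_2+\pp_x\Psi$ with $\Psi=-\jb D^{-2}\na\times W$. Both $\jb D^{-2}W_2$ and $\Psi$ are $O(N^{-s}\cE^{1/4}\cD^{1/4})$ in $\|\cdot\|_\vv$. After integrating $\pp_x$ by parts, this term is at most
\[
CN^{-s}\big(D_1\cE^{1/2}\cD^{1/2}+X_1^{1/2}D_1^{1/2}\cE^{1/4}\cD^{3/4}\big).
\]
Note that $N^{-s}\le N^{s-1}$.

\emph{The $H^{-s}$ norm.} Test the equation of $Z$ with $\jb D^{-2s}Z$. This is justified by truncating the multiplier smoothly, since the bounds below are uniform in the truncation. The terms in which $z$ transports $Z$ combine into commutators, as in Proposition \ref{hs}, and we apply \eqref{sa}. To the terms in which $Z$ transports, we apply \eqref{sb}.

Let $\mu$ be the smallest of the three brackets $\jb\cdot$. For the terms involving $z$, let $\xi,\xi'$ be the frequencies of $Z$ and $\xi''$ that of $z$. Their symbols are at most
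\[
C(1+g_i)\max\{\jb\xi^{-2s},\jb{\xi'}^{-2s}\}\ls(1+g_i)\,\mu^{-s}\jb\xi^{-s}\jb{\xi'}^{-s}\jb{\xi''}^s .
\]
For the terms cubic in $Z$, the symbols are at most $C(1+g_i)\mu^{-2s}$.

By \eqref{emb}, the gain $\mu^{-s}$ allows the factor of lowest frequency to be put in either mixed norm. One of the other two factors is undifferentiated. Put it in its natural norm, and put the last factor in $L^2$. The terms involving $z$ are then bounded by
\[
C\big(X_s\sX^{1/2}\sD^{3/2}+X_s^{1/2}D_s^{1/2}\sX\sD+D_s\sX^{3/2}\sD^{1/2}\big).
\]
The cubic terms are bounded by
\[
C\big(\sX\|Z\|^{1/2}D_0(Z)^{3/2}+\sD\|Z\|^{3/2}D_0(Z)^{1/2}\big)\ls N^{-s}\cE^{3/4}\cD^{3/4}.
\]
Multiply by $N^{2s}$, add the $L^2$ estimate and use Young's inequality. We obtain
\[
\cE(t)\le\cE(0)+C(A)\int_0^t\big(1+D_s^2+N^{2s-2}D_1^2+N^{4s}\cE^2\big)\cE\,dt' .
\]
Comparison with the corresponding ODE finishes the proof.
\end{proof}

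\subsection{Proof of Theorem \ref{main1}}
We use the Bona--Smith method \cite{BS}. Fix $s_0\in(1/2,1)$ with $s_0\le s$. For dyadic $N$, let $z^N$ be the smooth local solution whose initial value $S_Nz_0$ is $z_0$ cut off at frequency $N$. By Proposition \ref{global} and \eqref{emb}, $u^N$ is bounded in $L^2(0,T;L^\infty)$ uniformly in $N$, as long as it exists. By \eqref{hsi}, $z^N$ is global and
\[
\sup X_r(z^N)+\|D_r(z^N)\|_{L^2(0,T)}\le C_r\|S_Nz_0\|_{H^r}\qquad(r>0).
\]
So Proposition \ref{stab} applies to $z^N$ with the index $s_0$.

Take $\tilde z=z^{2N}$. Then $\cE(0)\ls\|(S_{2N}-S_N)z_0\|^2=o(N^{-2s_0})$. For large $N$ we obtain
\[
\|z^{2N}-z^N\|_{L^\infty L^2}\le c_NN^{-s},\qquad \|z^{2N}-z^N\|_{L^\infty H^{s+1}}\le c_NN,\qquad (c_N)\in\ell^2 .
\]
The block of $z^{2N}-z^N$ at frequency $K$ thus has $H^s$ norm at most $Cc_N\min\{(K/N)^s,N/K\}$. Hence $z^N$ converges in $C([0,T];H^s)$ to a solution satisfying \eqref{class}. By interpolation, $u^N_y$ and $b^N_x$ converge in $L^2L^2$, which gives the energy equality.

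The convergence is uniform for data in a compact subset of $H^s$, and each $z^N$ depends continuously on $z_0$. So does the limit.

Finally, let $\tilde z$ be any Leray--Hopf solution with initial value $z_0$. Proposition \ref{stab} gives $\sup\|\tilde z-z^N\|\ls\|z_0-S_Nz_0\|\to0$. Therefore $\tilde z$ is the solution just constructed.\qed

\section{Non-uniqueness for $s<1/2$}\label{sec3}

The following picture motivates the proof. A horizontal field that oscillates in $y$ does not feel $\eta\pp_x^2$ until a vertical displacement $Y(t,x)$ tilts it. It then loses, at the position $x$, energy of order $(\int Y_x^2\,dt)^\sigma$, where $\sigma$ is its Sobolev regularity. The uneven loss of magnetic tension drives a flow. We place the roughness on two lines, so that the flow driven by each line tilts the other. For $\sigma<1/2$ this feedback is sublinear in $Y$, and a motion can start from rest.

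\subsection{The data and the approximating solutions}
Choose an integer $n\ge200$ and put
\[
q=2n+\tfrac1{40},\qquad \sigma=\frac{2n+1}{2q+2},\qquad M=100(2n+1)+2 .
\]
Then $1/3<\sigma<1/2$, $2M+1=200(q+1)$ and $(2M+1)\sigma=M-2$. Take $n$ so large that there is $s'$ with $\max\{s,2/5\}<s'<n/(q+1)$.

Let $r=r(y)$ be the distance from $y\in\T$ to $\{1,-1\}$. Let $0\le\chi\le1$ be smooth, equal to $1$ on $[0,1/8]$ and to $0$ on $[1/4,\infty)$. Define
\[
\rho=r^n\chi(r),\qquad \Theta=r^{-q},\qquad \xi=\Theta'(y),\qquad \beta=\rho\cos\Theta\in C^{n/(q+1)}(\T).
\]
A large integer $N$ and a number $\lambda>0$ will be fixed later. For small $t_0>0$, let $z$ be the global smooth solution with
\[
u(t_0)=(0,\lambda t_0^{M-1}\cos Nx),\qquad b(t_0)=\big(\beta\,(1-\chi(r/t_0^{200})),0\big).
\]
As $t_0\to0$, these data converge to $(u_0,b_0)$ in $C^\alpha$ for every $\alpha<n/(q+1)$, and hence in $H^{s'}$.

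By uniqueness, $z$ keeps the symmetries of its data. It is $2\pi/N$-periodic in $x$, and $u_2,b_1$ are even in $x$ while $u_1,b_2$ are odd. It is also invariant under the glide reflection $(x,y)\mapsto(x+\pi/N,-y)$. The mean of $u_2$ in $x$ vanishes. So the traces $V^\pm=u_2(t,x,\pm1)$ satisfy
\[
V^+=\sum_{k\ge1}V_k(t)\cos kNx,\qquad V^-(t,x)=-V^+(t,x+\pi/N).
\]

In the next two subsections $T\ge t_0$ is small, and we assume
\begin{equation}\label{H}
|V_k(t)|\le\Lambda k^{-5}t^{M-1}\qquad(t_0\le t\le T,\ \ 1\le k\le T^{-3}).
\end{equation}
Constants, and the required smallness of $T$, depend on $n,N,\lambda,\Lambda,\nu,\eta$, but not on $t_0$ or $k$. Set
\begin{gather*}
y_*=T^{100},\qquad Q=y_*^{2n+1}=T^{M-2},\qquad h=T^M,\\
R=T^{-1/10},\qquad y_1=y_*R^{-1/(q+1)},\qquad w=(r+y_*)^{n+1/2}.
\end{gather*}
Let $\bar V^\pm$ be the part of $V^\pm$ with $k\le T^{-3}$, and put
\[
Y^\pm=\int_{t_0}^t\bar V^\pm\,dt',\qquad \tau^\pm=\int_{t_0}^t|Y_x^\pm|^2\,dt' .
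\]
Then $\|Y^\pm\|_{C^3}\ls h$ and $\|\tau^\pm\|_{C^2}\ls h^2T$. Using the sign $\pm$ near $y=\pm1$, we define
\[
\phi=e^{-i\xi Y-\eta\xi^2\tau},\qquad \tilde\rho=\rho\,\big(1-\chi(r/8y_1)\big),\qquad
\tilde b=\operatorname{Re}\big(\tilde\rho e^{i\Theta}\phi\big),\qquad B=b_1-\tilde b .
\]
Note that $hT^{1/2}=y_*^{q+1}$ and that $r\ge y_1$ on the support of $\tilde\rho$. On that support,
\begin{equation}\label{phi}
\begin{gathered}
|\xi|h\ls RT^{-1/2},\qquad |\phi-1|+|\phi_x|+r|\phi_y|\ls|\xi|h,\\
|\phi_t+i\xi\bar V\phi-\eta\phi_{xx}|\ls R^2|\xi|h .
\end{gathered}
\end{equation}
In the last expression the two terms $\eta\xi^2Y_x^2\phi$ cancel. Treating $r\le y_*$ and $r\ge y_*$ separately, we also find
\begin{equation}\label{wt}
w\tilde\rho|\xi|\ls R(r+y_*)^{-21/40},\qquad \|w\tilde\rho\xi\|\ls RT^{-5/2},\qquad \|\rho/w\|^2\ls|\log T| .
\end{equation}

\subsection{\emph{A priori} bounds for the error}
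On $[t_0,T]$ let
\begin{gather*}
\cU=\sup\|u\|+\|u_y\|_{L^2L^2},\qquad \cZ=\sup\|b_2\|+\|\pp_xb_2\|_{L^2L^2},\\
\cW=\sup\|wB\|+\|wB_x\|_{L^2L^2}.
\end{gather*}

\begin{proposition}\label{err}
Under \eqref{H}, $\cU\ls RQ$, $\cZ\ls T^{1/4}Q$ and $\cW\ls T^{1/30}Q$.
\end{proposition}

\begin{proof}
At $t_0$ we have $\|u\|\ls TQ$ and $b_2=0$. Also $B(t_0)$ is supported in $r\le2y_1$, so $\|wB(t_0)\|\ls(y_*y_1)^{n+1/2}=R^{-\sigma}Q$. By continuity in the endpoint of the time interval, it suffices to prove the bounds on any subinterval $[t_0,T']$ on which $\cU\le R^2Q$ and $\cZ,\cW\le Q$.

Use \eqref{tri}, \eqref{phi}, \eqref{wt}, $w^2\ge Q$ and $\pp_yb_2=-\pp_xb_1$. They give
\begin{equation}\label{aux}
\begin{gathered}
\|w\pp_xb_1\|_{L^2L^2}\ls RQ,\qquad \|b_1/w\|_{L^4_t\hh}\ls1,\qquad \sup\|B\|+\|B\|_{L^4_t\hh}\ls Q^{1/2},\\
\|b_2\|_{L^4_t\vv}\ls RQ^{3/4},\qquad \|b_1b_2\|_{L^2L^2}\ls Q .
\end{gathered}
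\end{equation}
The equation of $b_2$ in \eqref{heat} gives
\[
\cZ\ls\|f\|_{L^2L^2}\ls(T^{1/2}+Q^{1/2})\cU\ls T^{1/4}Q .
\]
For the velocity, integrate $u_1b_2\pp_yb_1$ by parts to get
\[
\Big|\int u\cdot(b\cdot\na b)\Big|\ls\int|u||b||b_x|+|\pp_yu_1||b_1b_2| .
\]
The largest term is $\|u\|_\vv\|b_1/w\|_\hh\|w\pp_xb_1\|$. So $\cU^2\ls T^2Q^2+RQ\,\cU$, and $\cU\ls RQ$.

By \eqref{b1},
\[
(\pp_t+u\cdot\na-\eta\pp_x^2)B=b_1\pp_xu_1+b_2\pp_yu_1-\operatorname{Re}\,e^{i\Theta}(K_1+K_2+K_3+K_4),
\]
where
\begin{alignat*}2
K_1&=\tilde\rho(\phi_t+i\xi\bar V\phi-\eta\phi_{xx}),\qquad& K_2&=i\xi\tilde\rho\phi\,(u_2-V),\\
K_3&=i\xi\tilde\rho\phi\,(V-\bar V),& K_4&=u\cdot\na(\tilde\rho\phi).
\end{alignat*}
Test with $w^2B$ and integrate in time. We have $|u_2-V|\le r^{1/2}\|\pp_yu_2\|_{L^2_y}$ and $w|\na(\tilde\rho\phi)|\ls1$. So \eqref{phi} and \eqref{wt} give
\[
\|wK_1\|_{L^1L^2}\ls R^3T^{1/2}Q,\qquad \|wK_2\|_{L^1L^2}\ls RT^{1/2}\cU,\qquad \|wK_4\|_{L^1L^2}\ls T\cU .
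\]
Next, $V-\bar V$ is the $x$-derivative of a function whose $L^2_x$ norm is $O(T^3\|u\|_\vv)$. After an integration by parts in $x$, $K_3$ contributes $O(R^2T^{1/2}\cU\cW)$. Likewise $\tilde b\,\pp_xu_1$ contributes $O(T^{1/2}\cU\cW)$.

The term $B\pp_xu_1$, again integrated by parts, and the transport term, in which $|w'|\ls w/y_*$, contribute $O(y_*^{-1}\cU\cW^2)$. By \eqref{aux}, $b_2\pp_yu_1$ contributes $O(RQ^{3/4}\cU\cW)$. Altogether
\[
\cW^2\ls R^{-2\sigma}Q^2+R^4T^{1/2}Q\,\cW,
\]
which gives $\cW\ls T^{1/30}Q$.
\end{proof}

\subsection{An equation for the modes}
For $\kappa=kN$ define
\begin{gather*}
c_0=\frac12\int_\R|y|^{2n}\big(1-e^{-2\eta q^2|y|^{-2q-2}}\big)\,dy,\qquad
\gamma_k=\frac{\sinh\kappa(\pi-2)}{2\sinh\kappa\pi},\\
\mu_k=c_0\kappa^2\gamma_k,\qquad f_k(t)=\frac1\pi\int_0^{2\pi}(\tau^+)^\sigma\cos\kappa x\,dx .
\end{gather*}

\begin{proposition}\label{modes}
Under \eqref{H}, for $1\le k\le T^{-3}$,
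\[
V_k(T)=V_k(t_0)+(-1)^{k+1}\mu_k\int_{t_0}^Tf_k\,dt+O\big(k^{-5}T^{M-1+1/40}\big).
\]
\end{proposition}

\begin{proof}
Let $\Gamma(y)=\cosh\kappa(\pi-|y|)/(2\kappa\sinh\kappa\pi)$ be the Green function of $\kappa^2-\pp_y^2$ on $\T$. Put
\[
g(t,y)=\big(e^{\nu(T-t)\pp_y^2}\Gamma\big)(y-1),\qquad \Psi=g\sin\kappa x .
\]
Testing the vorticity equation with $\Psi$ gives
\begin{equation}\label{rep}
V_k(T)-V_k(t_0)=\frac\kappa\pi\int_{t_0}^T\!\!\int(\Sigma_{11}-\Sigma_{22})\Psi_{xy}+\Sigma_{12}(\Psi_{yy}-\Psi_{xx}).
\end{equation}
The function $g$ is even about $y=1$, and $\kappa^2g-g_{yy}$ is a heat kernel. Since $\kappa\ls T^{-3}$ and $n\ge200$, we obtain
\begin{equation}\label{ker}
\begin{gathered}
g_y(t,1)=0,\qquad \kappa|g|+|g_y|\ls1,\qquad |g_{yy}|\ls\kappa+(T-t)^{-1/2},\\
\operatorname{dist}(y,1)^n|\pp_y^jg|\ls k^{-20}\qquad(0\le j\le3).
\end{gathered}
\end{equation}
The permitted error is $k^{-5}T^{1+1/40}Q$. Any quantity of size $O(\kappa^4T^{50}Q)$ is smaller, and we call it negligible. The contributions of $u\otimes u$, $b_2^2$ and $Bb_2$ to \eqref{rep} are $O(\kappa^3Q^{3/2})$, hence negligible. That of $\tilde b\,b_2$ is $O(k^{-5}T\cZ)$, by the second line of \eqref{ker}. We are left with
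\[
\frac{\kappa^2}\pi\iint b_1^2\,g_y\cos\kappa x .
\]
Split it with a smooth cutoff $\chi_0(y)$, equal to $1$ for $|y-1|\le1/4$ and supported in $|y-1|\le1/2$.

\emph{Near $y=1$.} Let $G=\chi_0g_y\cos\kappa x$ and $H=\int_t^Te^{-\eta\kappa^2(t'-t)}G(t')\,dt'$. Then $-H_t-\eta H_{xx}=G$ and, by \eqref{ker},
\[
|H|\ls\kappa r,\qquad |\na H|\ls\kappa,\qquad \rho|\na H|\ls Tk^{-15}.
\]
Test \eqref{b1} with $2Hb_1$. The initial term vanishes because $b_1(t_0)$ does not depend on $x$. Thus
\[
\iint b_1^2G=\iint b_1^2(u\cdot\na H-2u_1H_x)+H\big(2b_1b_2\pp_yu_1-4u_1b_1\pp_xb_1-2\eta|\pp_xb_1|^2\big).
\]
In the first term use $b_1^2\le2\rho^2+2B^2$. The part $\rho^2$ gives $O(k^{-15}T^2\cU)$, which is permitted. Since $r\le y_*w^2/Q$, the last term is $O(\kappa y_*R^2Q)$ by \eqref{aux}. All other terms are $O(\kappa R^3Q^{3/2})$. These last two contributions are negligible.

\emph{Away from $y=1$.} Here the derivatives of $g$ are $O(k^{-20})$. Also
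\[
\|b_1^2-\tilde b^2\|_1\le\|wB\|\big(\|B/w\|+2\|\rho/w\|\big)\ls|\log T|^{1/2}\,\cW .
\]
So we may replace $b_1^2$ by $\tilde b^2$, and only the line $y=-1$ contributes. We may also subtract $\tilde b(t_0)^2$, which does not depend on $x$. The difference is
\[
\tfrac12\tilde\rho^2\big(e^{-2\eta\xi^2\tau^-}-1\big)+\tfrac12\operatorname{Re}\big[\tilde\rho^2e^{2i\Theta}(\phi^2-1)\big].
\]
By \eqref{phi} and one integration by parts in $y$, the integral in $y$ of the second term against $g_y$ is $O(k^{-20}h)$, and $h=T^2Q$.

In the first term, $g_y=\Gamma'(-2)+O(k^{-20}(r+T))$, and $\Gamma'(-2)=\gamma_k$. Removing the cutoffs costs $O(k^{-20}(y_1^{2n+1}+h^2T))$, and $y_1^{2n+1}=R^{-2\sigma}Q$. By scaling, its integral in $y$ against $g_y$ is therefore
\[
-c_0\gamma_k(\tau^-)^\sigma+O(k^{-20}T^{1/30}Q).
\]
Since $\tau^-(t,x)=\tau^+(t,x+\pi/N)$, the proposition follows.
\end{proof}

\subsection{A lower bound independent of $t_0$}
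Let $\epsilon=(\mu_2/\mu_1)^{1/2}$. Since $\gamma_k\sim e^{-2kN}$, we have $\epsilon\sim e^{-N}$ and $\mu_k\ls k^{-5}\epsilon^2\mu_2$ for $k\ge3$, uniformly in $N$. Define $\lambda$ by
\[
\lambda^{1-2\sigma}=N^{2\sigma}(\mu_1\mu_2)^{1/2},
\]
and write $V_1=\lambda v_1$ and $V_2=\lambda\epsilon v_2$.

\begin{proposition}\label{low}
There are $A_-<1<A_+$, $A_2$, $N$ and $T_0$, all positive and independent of $t_0$, such that for $t_0\le t\le T_0$
\begin{equation}\label{box}
\begin{gathered}
A_-t^{M-1}\le v_1\le A_+t^{M-1},\qquad |v_2|\le A_2t^{M-1},\\
|V_k|\le\lambda\epsilon^2k^{-5}t^{M-1}\qquad(3\le k\le t^{-3}).
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
The inequalities are strict at $t_0$. We assume them on $[t_0,T]$, where $T\le T_0$, and show that they are strict at $T$. The constants are chosen in the order $A_+,A_2,A_-,N,T_0$. We write $o(1)$ for quantities that can be made arbitrarily small by the last two choices. The constants $c,C$ depend only on $n$.

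Let $\mathrm I$ denote integration from $t_0$, and set
\[
a_i=\mathrm Iv_i,\qquad \tau_0=\mathrm I(a_1^2),\qquad \tau_1=\mathrm I(a_1a_2),\qquad \theta=Nx .
\]
Hypothesis \eqref{H} holds up to every time in $[t_0,T]$. Since $|\sin k\theta|\le k|\sin\theta|$,
\[
Y_x^+=-N\lambda\sin\theta\,\big[a_1+4\epsilon a_2\cos\theta+O(\epsilon^2a_1)\big].
\]
Therefore
\[
(\tau^+)^\sigma=(N\lambda)^{2\sigma}|\sin\theta|^{2\sigma}\big[\tau_0^\sigma+8\sigma\epsilon\,\tau_0^{\sigma-1}\tau_1\cos\theta+O(\epsilon^2\tau_0^\sigma)\big],
\]
where the $O$ constants depend only on $n,A_\pm,A_2$. The function $|\sin\theta|^{2\sigma}$ is $\pi$-periodic and its $\cos2\theta$ coefficient is negative. Also $\tau_0^\sigma\le A_+^{2\sigma}t^{M-2}$. So Proposition \ref{modes} gives, with $c_1,c_2>0$ depending only on $\sigma$,
\[
v_1=t_0^{M-1}+c_1\mathrm I(\tau_0^{\sigma-1}\tau_1)+o(1)t^{M-1},\qquad v_2=c_2\mathrm I(\tau_0^\sigma)+o(1)t^{M-1}.
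\]
For $3\le k\le t^{-3}$ it gives $|V_k|\le o(1)\lambda\epsilon^2k^{-5}t^{M-1}$. This improves the bound on $V_k$. It also improves the bound on $v_2$ if $A_2=c_2A_+^{2\sigma}+1$.

Since $a_1\ge A_-\mathrm I(t^{M-1})$, we have $a_2=c_2\mathrm I^2(\tau_0^\sigma)+o(1)a_1$. Hence $v_1=\bar v+o(1)t^{M-1}$, where
\[
\bar v=t_0^{M-1}+c_1c_2\,\mathrm I\Big(\tau_0^{\sigma-1}\,\mathrm I\big(a_1\mathrm I^2(\tau_0^\sigma)\big)\Big)
\]
is nondecreasing. By the Cauchy--Schwarz inequality, the outer integrand is at most
\[
t^{5/2}\tau_0^{2\sigma-1/2}\le A_+^{4\sigma-1}t^{M-2}.
\]
Because $4\sigma-1<1$, this improves the upper bound on $v_1$ when $A_+$ is large.

Suppose finally that $v_1(T)\le2A_-T^{M-1}$. Then $\bar v\le3A_-T^{M-1}$ and $v_1\le4A_-T^{M-1}$ on $[t_0,T]$. For small $A_-$ this forces $t_0\le T/4$. It also gives $\tau_0\le CA_-^2T^{2M+1}$. On the other hand, the lower bound in \eqref{box} on $[T/4,T]$ gives
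\[
\mathrm I\big(a_1\mathrm I^2(\tau_0^\sigma)\big)\ge cA_-^{1+2\sigma}T^{2M+1}\qquad\text{on }[T/2,T].
\]
Thus $\bar v(T)\ge cA_-^{4\sigma-1}T^{M-1}$. This contradicts $\bar v(T)\le3A_-T^{M-1}$ when $A_-$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
We need compactness as $t_0\to0$. Let $J=\jb{D_x}^{3/5}$ and
\[
\sX=\|J(u,b_2)\|,\qquad \sD=\sX+\|Ju_y\|+\|J\pp_xb_2\|,\qquad \mathsf b=\|J\jb{D_y}^{1/4}b\| .
\]
Since $s'>2/5$, we have $\mathsf b\ls X_{s'}^{11/20}D_{s'}^{9/20}$. Moreover $H_x^{3/5}$ is an algebra, and
\[
\|u\|_\infty\ls\|u\|_{L^\infty_yH^{3/5}_x}\ls(\sX\sD)^{1/2},\qquad \|b\|_{L^4_yH^{3/5}_x}\ls\mathsf b .
\]
Test the equations of $u$ and $b_2$ with $J^2u$ and $J^2b_2$. For $u_1\pp_xu$ we use $\pp_xu_1=-\pp_yu_2$ and the 1D bound
\[
\|[J,g_1]\pp_xg_2\|\ls\|\pp_xg_1\|_{H^{3/5}}\|g_2\|_{H^{3/5}} .
\]
The latter follows from $|\jb\zeta^{3/5}-\jb{\zeta'}^{3/5}||\zeta'|\ls|\zeta-\zeta'|\jb{\zeta'}^{3/5}$. So $u\cdot\na u$ contributes $O(\sX^{3/2}\sD^{3/2})$.

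Write $b\cdot\na b_2=b_1\pp_xb_2+\frac12\pp_yb_2^2$. The terms $b_1\pp_xb_2$ and $f_x$ contribute $O(\mathsf b\sX^{1/2}\sD^{3/2})$. The other Lorentz terms contribute $O(\mathsf b^2\sD)$ after an integration by parts. Hence
\[
\frac d{dt}\sX^2+c\sD^2\ls\sX^2+\sX^6+X_{s'}^{11/5}D_{s'}^{9/5}(1+\sX^2).
\]
Add \eqref{hsi} with the index $s'$ and apply Young's inequality. Then $\mathcal N=1+\sX^2+X_{s'}^2$ satisfies
\[
\mathcal N'+c(\sD^2+D_{s'}^2)\le Cd^2\mathcal N+C\mathcal N^C .
\]
The initial values of $\mathcal N$ are bounded as $t_0\to0$. So $\sup X_{s'}$ and $\int D_{s'}^2$ are bounded on $[t_0,t_0+T]$, for some $T\le T_0/2$ independent of $t_0$.

By the Arzel\`a--Ascoli theorem, a subsequence of $z(t_0+\cdot)$ converges in $C([0,T];H^s)$. By interpolation, $u_y$ and $b_x$ converge in $L^2L^2$. The limit solves \eqref{mhd} with the data $u_0=0$, $b_0=(\beta,0)$. It satisfies \eqref{class} and the energy equality.

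The traces of $u_2$ on $y=1$ converge in $L^2_{t,x}$. So Proposition \ref{low} gives, for the limit and almost every $t$,
\[
\frac1\pi\int_0^{2\pi}u_2(t,x,1)\cos Nx\,dx\ge\lambda A_-t^{M-1}>0 .
\]
The data do not depend on $x$. Therefore the translates $z(t,x-x_0,y)$, $0\le x_0<2\pi/N$, are distinct solutions with the same data.\qed

\end{document}
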